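\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}

\DeclareMathOperator{\slope}{slope}

\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newenvironment{proof}{\par\noindent{\bf Proof:} \rm}{\mbox{}\hfill $\Box$ \par\vspace{1ex}}

\title{Monotone Drawings of Trees by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A straight-line drawing of a tree is monotone if each of its paths advances
strictly in some direction, which may depend on the path. He and He proved
that every $n$-vertex tree can be drawn in this way on a $12n \times 12n$
grid in $O(n)$ time. Oikonomou and Symvonis later found a simpler proof, for
an $n \times n$ grid, that divides angles among the subtrees and locates a
grid point in each angle.

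We give a simpler proof still. A four-step recursion bisects the pre-order
list of the vertices and computes all edge vectors by integer additions. It
runs in $O(n)$ time, and a single inequality shows that the drawing fits on a
$3n \times 3n$ grid. With a different bisection point, the same recursion
also gives the $n \times n$ bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{straight-line drawing} of a graph, the vertices are distinct points
and the edges are non-crossing segments. A path in such a drawing is
\emph{monotone} if some linear function on the plane increases strictly along
it. Equivalently, its vertices project onto some line in their order on the
path. The drawing is \emph{monotone} if any two vertices are joined by a
monotone path. It lies on an $s \times s$ \emph{grid} if all coordinates
belong to $\{0,1,\ldots,s-1\}$.

The notion is due to Angelini et al.~\cite{ACBFP12}. Its purpose is to let a
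viewer trace a route between two vertices without having to turn back. Trees
are the basic case, because drawings of more general graphs are often built
around a monotone spanning tree \cite{HR14,OS18}.

{\bf Related works:}
Angelini et al.~\cite{ACBFP12} took edge vectors from the Stern-Brocot tree
and obtained grids of size $O(n^{\log_2 3}) \times O(n^{\log_2 3})$ and
$O(n) \times O(n^2)$. The side of the square grid was lowered to $O(n^{1.5})$
by Kindermann et al.~\cite{KSSW14}, and to $O(n^{1.205})$ and then
$O(n \log n)$ by He and He \cite{HH15,HH16}. Finally, He and He \cite{HH17}
reached $12n$ with a linear-time algorithm, and showed that a linear side is
necessary. They decompose the tree into long paths, group the paths by
length, build a matching hierarchy of primitive vectors from Farey sequences,
and show that a greedy assignment never exhausts these vectors.

The simplest earlier proof known to us is that of Oikonomou and Symvonis
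\cite{OS17}, who achieve an $n \times n$ grid in linear time. Each vertex
receives a real interval of angles, which it divides among its children in
proportion to the sizes of their subtrees. Two trigonometric lemmas, the
second with seven cases, locate a short integer vector in any given interval.
An induction then adds up the lengths. For recent work on another parameter,
the number of monotone directions, see \cite{KW26}.

{\bf Our results:}
We prove the theorem of He and He, including its running time, with $3n$ in
place of $12n$ (Theorem \ref{thm:main}). We give the vector $(1,1)$ to the
path from the root to the middle vertex in pre-order, and recurse on the two
halves of the list. Each new vector is the sum of the two vectors that bound
it. The drawing is small because the lists shrink faster than the vectors
grow. There are no angles to divide and no grid points to search for. Nor do
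we use subtree sizes, classes of path lengths, or any count of primitive
vectors. The proof relies on no outside result.

Several ideas are borrowed. Repeated sums of neighboring vectors form the
Stern-Brocot tree, first used for this problem in \cite{ACBFP12}. Giving one
vector to a whole path is the idea of the Path Draw algorithm of \cite{HH17},
and Theorem \ref{thm:monotone} follows the argument given there. That paper
also exploits the fact that Stern-Brocot vectors grow only like Fibonacci
numbers, which is the fact behind our Lemma \ref{lemma:load}. Splitting a tree
along a path from the root is common in tree drawing (see \cite{Ch02}), and
our recursion has the shape of the classical interval tree
\cite[Chapter 10]{BCKO08}. Our contribution is to let one bisection produce
the paths and their vectors together, and to bound the resulting drawing
directly.

Section \ref{sec:pre} fixes the notation, and Section \ref{sec:tree} proves
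the main theorem. The next two sections are supplements on which that proof
does not depend: Section \ref{sec:balanced} recovers the $n \times n$ bound,
and Section \ref{sec:lower} recalls the lower bound. Section \ref{sec:conc}
closes with an open question.

\section{Preliminaries}\label{sec:pre}

For a nonzero vector $(x,y)$ with $x,y \geq 0$, let $\slope(x,y)=y/x$, which
is $\infty$ when $x=0$. For such vectors we have:

\begin{property}\label{prop:sum}
If $\slope(U)<\slope(V)$, then $\slope(U)<\slope(U+V)<\slope(V)$.
\end{property}

Let $T$ be a rooted ordered tree. We name its vertices $0,1,\ldots,n-1$ in
pre-order, so that $0$ is the root. For $k \geq 1$, let $e_k$ be the edge from
the parent of $k$ to $k$, and let $D_k$ consist of $k$ and all its
descendants. The \emph{root path} of a vertex $t$ is the path from $0$ to $t$.
We write $[i,j]$ for the set of integers $k$ with $i \leq k \leq j$.
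The definitions give:

\begin{property}\label{prop:interval}
$D_k$ is an interval of integers with smallest element $k$. The edge $e_k$
lies on the root path of $t$ if and only if $t \in D_k$.
\end{property}

If we place the vertices of a tree so that all its paths are monotone, the
result is automatically a crossing-free drawing. Indeed, any two edges lie on
a common path, and a monotone path cannot meet itself.

\section{Monotone Drawings of Trees on a $3n \times 3n$ Grid}\label{sec:tree}

\subsection{Bisection Draw Algorithm}

Algorithm \ref{alg:bisect} is the entire construction. We call $[i,j]$ the
\emph{range} of a call and $c$ its \emph{pivot}.

\begin{algorithm}[htb]
\caption{Bisection Draw}\label{alg:bisect}
\begin{description}
\item[Input:] A tree $T$ with vertices $0,\ldots,n-1$ in pre-order.
\item[Main:] Call $\textsc{Bisect}(1,n-1,(1,0),(0,1))$. Place the root at
$(0,0)$. For $k=1,\ldots,n-1$, place $k$ at the position of its parent plus
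the vector of $e_k$.
\item[Procedure] $\textsc{Bisect}(i,j,U,V)$:
\begin{enumerate}
\item If $i>j$, return.
\item Set $c=\lfloor (i+j)/2 \rfloor$ and $W_c=U+V$.
\item Walk from $c$ toward the root, giving the vector $W_c$ to each edge.
Stop at the root, or at the first edge that already has a vector.
\item Call $\textsc{Bisect}(i,c-1,U,W_c)$ and $\textsc{Bisect}(c+1,j,W_c,V)$.
\end{enumerate}
\end{description}
\end{algorithm}

After each execution of step 3, the edges that have vectors form a subtree
containing the root and all pivots used so far. Each of $1,\ldots,n-1$ is the
pivot of exactly one call, so every edge receives exactly one vector. Table
\ref{tab:example} shows an example.

\begin{table}[htb]
\centering
\begin{tabular}{l|ccccccc}
vertex $k$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
parent & 0 & 1 & 1 & 3 & 3 & 0 & 6\\
$W_k$ & $(3,1)$ & $(2,1)$ & $(3,2)$ & $(1,1)$ & $(2,3)$ & $(1,2)$ & $(1,3)$\\
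vector of $e_k$ & $W_4$ & $W_2$ & $W_4$ & $W_4$ & $W_5$ & $W_6$ & $W_7$\\
position & $(1,1)$ & $(3,2)$ & $(2,2)$ & $(3,3)$ & $(4,5)$ & $(1,2)$ & $(2,5)$
\end{tabular}
\caption{A run with $n=8$. The pivots are taken in the order $4,2,1,3,6,5,7$.}
\label{tab:example}
\end{table}

\begin{theorem}\label{thm:monotone}
The drawing computed by Algorithm \ref{alg:bisect} is monotone.
\end{theorem}

\begin{proof}
By Property \ref{prop:sum} and induction, in each call the slopes of
$U,W_i,\ldots,W_j,V$ increase strictly. Hence
$0<\slope(W_1)<\cdots<\slope(W_{n-1})<\infty$.
By step 3, the vector of $e_k$ is $W_c$ for some $c \in D_k$.

Consider vertices $s<t$. If $s$ is an ancestor of $t$, then $x+y$ increases
along the path from $s$ to $t$. Otherwise, their lowest common ancestor has
children $g<h$ with $s \in D_g$ and $t \in D_h$. The path first climbs by
steps $-W_c$ with $c \in D_g$, so $c<h$. It then descends by steps $W_c$ with
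$c \in D_h$, so $c \geq h$. Choose $\sigma$ with
$\slope(W_{h-1})<\sigma<\slope(W_h)$. The function $y-\sigma x$ is negative on
$W_c$ for $c<h$ and positive on $W_c$ for $c \geq h$. So it increases at every
step of the path.
\end{proof}

\subsection{Size of the Drawing}

We first observe that the walk in step 3 is confined to the range of its call.

\begin{lemma}\label{lemma:local}
If step 3 of a call with range $[i,j]$ and pivot $c$ gives a vector to $e_k$,
then $c \in D_k \subseteq [i,j]$. In particular, $i \leq k \leq c$.
\end{lemma}

\begin{proof}
The interval $D_k$ contains $c$. It contains no earlier pivot, since $e_k$ had
no vector. Each of $i-1$ and $j+1$ is $0$, $n$, or an earlier pivot, so
neither belongs to $D_k$.
\end{proof}

Now fix a vertex $t$ and one of the two coordinates.

\begin{definition}\label{def:load}
The \emph{load} of a call is the sum, in the fixed coordinate, of the vectors
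that the call gives to edges on the root path of $t$, either directly or
through its recursive calls.
\end{definition}

The load of the initial call is the coordinate of $t$ in the drawing. By Lemma
\ref{lemma:local} and Property \ref{prop:interval}, a call whose range does
not contain $t$ has load $0$. So at most one of the two calls in step 4 has a
nonzero load.

\begin{lemma}\label{lemma:load}
Consider a call whose range has $m$ elements. Let $a \geq b \geq 0$ be the
values of $U$ and $V$ in the fixed coordinate, the larger one first. Then the
load of the call is at most $m(3a+2b)$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By Lemma
\ref{lemma:local}, step 3 gives a vector to at most $c-i+1=\lceil m/2\rceil$
edges, and each contributes at most $a+b$. Each call in step 4 has at most
$\lfloor m/2\rfloor$ elements in its range. Its larger value is $a+b$, and its
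smaller value is at most $a$. Since at most one of these calls contributes,
the load is at most
\begin{align*}
\lceil m/2\rceil (a+b)+\lfloor m/2\rfloor \bigl(3(a+b)+2a\bigr)
&= m(a+b)+\lfloor m/2\rfloor(4a+2b)\\
&\leq m(3a+2b).
\end{align*}
\end{proof}

The main theorem follows.

\begin{theorem}\label{thm:main}
For every $n$-vertex tree, Algorithm \ref{alg:bisect} computes a monotone
drawing on a $3n \times 3n$ grid in $O(n)$ time.
\end{theorem}

\begin{proof}
The drawing is monotone by Theorem \ref{thm:monotone}. For either coordinate,
the initial call has $m=n-1$, $a=1$ and $b=0$. By Lemma \ref{lemma:load}, all
coordinates are therefore integers between $0$ and $3(n-1)$.

There are $2n-1$ calls. Each takes constant time, plus constant time for each
edge to which it gives a vector, and each edge receives a vector once.
Numbering and placing the vertices also take $O(n)$ time. All the integers
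involved are $O(n)$, because the recursion has depth at most $\log_2 n+1$ and
the largest coordinate at most doubles per level.
\end{proof}

Remark: The theorem in \cite{HH17} is stated for any \emph{valid-pair}
$(f,d)$, with a grid of side $\frac{(f+1)d}{f+1-d}\,n$. The pair $(3,3)$ gives
$12n$. A valid-pair requires at least $f \geq d$ primitive vectors with
coordinates at most $d$ and slopes strictly between $0$ and $1$, which forces
$d \geq 3$. That side thus always exceeds $3n$, so Theorem \ref{thm:main}
gives the stated bound for every valid-pair.

\section{Balanced Pivots and the $n \times n$ Grid}\label{sec:balanced}

Theorem \ref{thm:monotone} and Lemma \ref{lemma:local} hold, with the same
proofs, for any choice of $c \in [i,j]$ in step 2. We use this freedom to
derive the grid size of Oikonomou and Symvonis. We do not claim linear time
for this variant.

\begin{theorem}[\cite{OS17}]\label{thm:balanced}
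Every $n$-vertex tree admits a monotone drawing on an $n \times n$ grid.
\end{theorem}

\begin{proof}
Let $N(i,j)$ be the number of intervals $D_k$ contained in $[i,j]$. In step 2,
take the smallest $c \in [i,j]$ with $N(i,c) \geq N(c+1,j)$. It exists, since
$c=j$ qualifies. Then
\begin{equation}\label{eq:balance}
N(i,c-1) \leq N(c+1,j) \leq N(i,c).
\end{equation}
The first inequality is trivial if $c=i$. Otherwise minimality gives
$N(i,c-1)<N(c,j)$, and $N(c,j) \leq N(c+1,j)+1$ because only $D_c$ starts at
$c$.

With $t$, $a$ and $b$ as before, we show by induction that the load of a call
is at most $N(i,j)(a+b)$. We may assume $t \in [i,j]$. Suppose that step 3
gives a vector to $p$ edges $e_k$ on the root path of $t$. Their intervals
$D_k$ lie in $[i,j]$ and contain both $c$ and $t$.
\begin{itemize}
\item If $t \leq c$, only the first call in step 4 can contribute. Put
$M=N(i,c-1)$. The $p$ intervals contain $c$, so
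$p+N(i,c-1)+N(c+1,j) \leq N(i,j)$.
\item If $t>c$, only the second call can contribute. Put $M=N(c+1,j)$. The $p$
intervals contain $c$ and $c+1$, so $p+N(i,c)+N(c+1,j) \leq N(i,j)$.
\end{itemize}
In both cases (\ref{eq:balance}) yields $p+2M \leq N(i,j)$. The two values of
the contributing call sum to at most $2(a+b)$. Hence the load is at most
$(p+2M)(a+b) \leq N(i,j)(a+b)$. For the initial call, this bound equals $n-1$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

For completeness, we recall why a linear side cannot be avoided. The example
and the argument are those of He and He, rephrased with linear functions.

\begin{lemma}[\cite{HH17}]\label{lemma:lower}
For each $n \geq 10$, there is an $n$-vertex tree whose monotone grid drawings
all have width and height at least $\lfloor (n-1)/9 \rfloor$.
\end{lemma}

\begin{proof}
Join nine paths, each with at least $\lfloor (n-1)/9 \rfloor$ edges, at a
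common root. In a monotone drawing, three of them leave the root in the same
closed quadrant. After a rotation by a multiple of $90^\circ$, this is the
first quadrant. Call them $P_1,P_2,P_3$, in order of the slopes
$s_1<s_2<s_3$ of their first edges. Let $(x,y)$ be the vector of any edge of
$P_2$, directed away from the root.

The path that climbs $P_1$ and then descends $P_2$ is monotone. So some linear
function is negative on the first edge vector of $P_1$ and positive on all
edge vectors of $P_2$. It vanishes on a direction of slope $\sigma$ with
$s_1<\sigma<s_2$, and therefore $y>\sigma x$. In the same way, $P_3$ gives
$y<\tau x$ for some $\tau$ with $s_2<\tau<s_3$. As $0<\sigma<\tau<\infty$,
both $x$ and $y$ are positive. Thus every edge of $P_2$ increases both
coordinates by at least $1$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Bisecting the pre-order list and adding neighboring vectors is enough to draw
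any tree monotonically, in linear time, on a grid of asymptotically optimal
size. The middle pivot gives side $3n$, and the balanced pivot gives side $n$.

No other pivot rule can improve on $n$ in the worst case, since every edge
vector has positive coordinates and $T$ may be a path rooted at one end. By
using all four quadrants and reordering the children, Oikonomou and Symvonis
\cite{OS17} reach side $\lfloor \frac34 (n+2) \rfloor$. We leave open whether
a bisection argument in four quadrants can improve that constant.

\end{document}
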